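\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\title{The discriminator of an arbitrary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f\in\Z[x]$ be injective on the positive integers. Its discriminator $D_f(n)$ is the least modulus for which $f(1),\ldots,f(n)$ lie in different residue classes. We prove that either $D_f(n)\ll n$, or $D_f(n)\gg n^{4/3-\varepsilon}$ for every $\varepsilon>0$, and we determine which polynomials fall into which case. For every polynomial in the first case we give an exact formula for $D_f(n)$, valid for all large $n$. As an application we disprove a 2013 conjecture of Park and prove a corrected version.
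\end{abstract}

\section{Introduction}
Let $f\in\Z[x]$ have degree $d\ge1$, and suppose that $f(1),f(2),\ldots$ are distinct. The {\it discriminator} of $f$ is
$$D_f(n)=\min\{m\ge1: f(x)\not\equiv f(y)\ ({\rm mod}\ m)\text{ whenever }1\le x<y\le n\}.$$
Clearly $D_f(n)\ge n$. The problem of describing $D_f$ goes back to Arnold, Benkoski and McCabe \cite{ABM}. For $f=x^2$ and $n>4$ they showed that $D_f(n)$ is the least $m\ge2n$ that is a prime or twice a prime.

Bremser, Schumer and Washington \cite{BSW} dealt with $x^d$, and Moree and Mullen \cite{MM} with Dickson polynomials of degree coprime to $6$. The most general results are those of Moree \cite{Moree} and Zieve \cite{Zieve}. If $f$ permutes $\Z/m\Z$ for a sufficiently dense set of $m$, then for large $n$ the discriminator is the least such $m\ge n$. Outside this class, special polynomials have been handled one family at a time. Sun \cite{Sun,Sun2} and Park \cite{Park} treated certain quadratics. Yang and Zhao \cite{YZ} used Kloosterman sums to show that the discriminator of $x^3+x$ is $3^{\lceil\log_3n\rceil}$, except at $n=3^{6s+5}+1$ and $n=3^{6s+5}+2$, where it is $7\cdot3^{6s+4}$. The problem for a general polynomial has remained open, cf.\ \cite[Section 4]{Park}. To our knowledge it was not known which polynomials have a discriminator of linear growth.

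Here we find all these polynomials and describe their discriminators. Some terminology is needed. Let $c$ be the mean of the complex roots of $f$, counted with multiplicity, and write $2c=u/v$ in lowest terms with $v\ge1$. We call $f$ {\it symmetric} if $f(2c-x)=f(x)$. Put $L(x,y)=v(x+y)-u$ if $f$ is symmetric, and $L(x,y)=1$ otherwise. By Gauss's lemma,
\begin{equation}\label{LG}
f(y)-f(x)=(y-x)L(x,y)G(x,y),\qquad G\in\Z[x,y].
\end{equation}
A solution of $f(x)=f(y)$ is {\it trivial} if $(y-x)L(x,y)=0$. Write $\Z_p$ for the $p$-adic integers. We call a prime $p$
\begin{itemize}
\item {\it critical} if $f'$ has a zero in $\Z_p$;
\item {\it regular} if it is not critical and all solutions of $f(x)=f(y)$ in $\Z_p^2$ are trivial;
\item {\it faithful} if all solutions of $f(x)=f(y)$ in $\F_p^2$ are trivial.
\end{itemize}
The Dickson polynomial $g_\ell(x,a)$ is defined by $g_\ell(z+a/z,a)=z^\ell+(a/z)^\ell$. A {\it Schur polynomial} is a composition of linear polynomials over $\Q$, copies of $x^3$, and polynomials $g_\ell(x,a)$ with $\ell\ge5$ prime and $a\in\Q$. We say that $f$ is of {\it Dickson type} if
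$$f(x)=h(P(x-c)),$$
where $h$ is a Schur polynomial and $P$ is a composition of odd Schur polynomials and any number of copies of $x^2$. (Odd means $R(-x)=-R(x)$.) Implied constants may depend on $f$ and $\varepsilon$.

\begin{Thm}\label{gap}
If $f$ is of Dickson type or has a regular prime, then $D_f(n)\ll n$. In all other cases $D_f(n)\gg n^{4/3-\varepsilon}$ for every $\varepsilon>0$.
\end{Thm}
For instance, $3$ is regular for $x^3+x$. In contrast, $x^3-x$ is not of Dickson type, and it has no regular prime because it vanishes at both $0$ and $1$.

Call a prime power $p^k$ {\it admissible} if $p$ is regular, or if $k=1$ and $p$ is faithful. If $f$ is not symmetric, let ${\cal B}$ be the set of products of pairwise coprime admissible prime powers. If $f$ is symmetric, let ${\cal B}$ consist of the admissible prime powers and of the products of powers of regular primes dividing $v$. In both cases $1\in{\cal B}$.

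\begin{Thm}\label{formula}
Suppose that $D_f(n)\ll n$. Then there are positive integers $A,Q$ and functions $\alpha,\beta:\Z/Q\Z\to\Q$, with $\alpha>0$, such that for all large $n$
$$D_f(n)=\min\{m:\ m=ab,\ 1\le a\le A,\ b\in{\cal B},\ \alpha(m)m+\beta(m)\ge n\}.$$
\end{Thm}
The functions $\alpha$ and $\beta$ are read off from a finite list of congruences, given in Section \ref{first}. We work out two cases. The first extends the theorem of \cite{ABM}, for large $n$, to all even polynomials.

\begin{cor}\label{even}
Suppose that $f(-x)=f(x)$. If $f$ is not of Dickson type, then $D_f(n)\gg n^{4/3-\varepsilon}$. If it is, then for large $n$ the number $D_f(n)$ is the least $m\ge2n$ that is a faithful prime or, in case $f(1)-f(0)$ is odd, twice a faithful prime.
\end{cor}

Park \cite[Conjecture 1]{Park} conjectured that if $v$ is a power of a prime $p$, then for large $n$ the discriminator of $x(vx-1)$ is a prime or equals $p^{\lceil\log_pn\rceil}$. This is known for $v=3$ and for $p=2$, see \cite{Sun,Park}. It fails in every remaining case.

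\begin{cor}\label{park}
Let $v\ge5$ be a power of an odd prime $p$ and let $f=x(vx-1)$. Let $q(n)$ be the least $q\ge(2vn-1)/(v-1)$ with $q\equiv1\pmod v$ that is a prime or a power of $2$. Then
$$D_f(n)=\min\{p^{\lceil\log_pn\rceil},q(n)\}$$
for all large $n$. Infinitely many powers of $2$ occur as values of $D_f$.
\end{cor}

\noindent{\tt Remark}. In the second case of Theorem \ref{gap} we do not determine the true order of $D_f(n)$. One always has $D_f(n)\ll n^2\log n$. Indeed, $\prod_{x<y\le n}|f(y)-f(x)|\le\exp(O(n^2\log n))$, so by Chebyshev's estimate some prime of size $O(n^2\log n)$ does not divide this product.

\section{Strategy of the proof of Theorems \ref{gap} and \ref{formula}}
A {\it collision} modulo $m$ is a pair of integers $1\le x<y$ with $f(x)\equiv f(y)\pmod m$. We use the {\it incongruence index} $\iota(m)$ of Moree and Zumalac\'arregui \cite{MZ}, for which $\iota(m)+1$ is the least $y$ occurring in a collision. Thus $\iota(m)\le m$ and
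\begin{equation}\label{Diota}
D_f(n)=\min\{m:\iota(m)\ge n\}.
\end{equation}
Faithful primes and powers of regular primes satisfy $\iota(m)\gg m$. This gives the first half of Theorem \ref{gap} (Section \ref{prep}).

For the second half we need an early collision for {\it every} modulus. The irreducible factors of $f(y)-f(x)$ determine a Schur ring over $\Z/d\Z$, on which the Frobenius at $p$ acts as multiplication by $p$. From the structure theorem for such rings we deduce that, unless $f$ is of Dickson type, the curve $f(x)=f(y)$ has a non-linear absolutely irreducible component over $\F_p$ for all large $p$ (Section \ref{factors}).

Such a component yields a measure on the $p$-adic points of the curve whose Fourier coefficients exhibit square root cancellation. A small prime that is neither regular nor critical also has such a measure. Combining these measures gives $\iota(m)\ll m^{3/4+\varepsilon}$ (Sections \ref{nonvalues} and \ref{proofs}).

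Applied to one prime power at a time, the same estimates show that a modulus with $\iota(m)\gg m$ is a bounded multiple of an element of ${\cal B}$. For these moduli the first collision belongs to a list of bounded length, and Theorem \ref{formula} follows.

\section{Preparations for the proof}\label{prep}
\begin{Lem}\label{regular}
Let $p$ be regular. There is an integer $e_p\ge0$ such that, for $x,y\in\Z$ with $p^k\mid f(y)-f(x)$, the power $p^k$ divides $p^{e_p}(y-x)$ or $p^{e_p}L(x,y)$. If $f$ is not symmetric, or if $p\mid v$, then the first alternative holds.
\end{Lem}
{\it Proof}. A zero $(x,y)\in\Z_p^2$ of $G$ would be a trivial solution. Two of the factors in \eqref{LG} would then vanish, and differentiation would give $f'(y)=0$. So $G$ has no zero in $\Z_p^2$. By compactness the valuations of $G$ and $f'$ are bounded, say by $e$. Now $f'(x)=L(x,x)G(x,x)$ and $L(x,y)\equiv L(x,x)\pmod{y-x}$. Hence one of $y-x$ and $L(x,y)$ has valuation at most $e$, and we can take $e_p=2e$. Under the final hypothesis $L(x,y)$ is a $p$-adic unit. \qed

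\begin{Lem}\label{faithful}
Let $f$ be of Dickson type. Then every large prime $p$ with $p\equiv3\pmod4$, and $p\equiv2\pmod\ell$ for all odd primes $\ell\mid d$, is faithful.
\end{Lem}
{\it Proof}. The polynomial $g_\ell(x,a)$ permutes $\F_p$ if $(\ell,p^2-1)=1$, see \cite[Chapter 3]{LMT}, and $x^3$ does so if $p\equiv2\pmod 3$. So all Schur polynomials occurring in $f$ permute $\F_p$. If $x^2$ does not occur, we are done. Otherwise $f(x)=h_1(P_1(x-c)^2)$ with $h_1,P_1$ of the same kind as $h,P$, and $f$ is symmetric. Odd permutations of $\F_p$ are injective on $\F_p/\{\pm1\}$. So is $x^2$, as $-1$ is not a square. Hence $f(x)=f(y)$ implies $y-c=\pm(x-c)$. \qed

\begin{Prop}\label{linear}
If $f$ is of Dickson type or has a regular prime, then $D_f(n)\ll n$.
\end{Prop}
{\it Proof}. Let $m$ run through the primes of Lemma \ref{faithful}, or through the powers of a fixed regular prime. A collision has $(y-x)L(x,y)\ne0$, since $f(x)\ne f(y)$. By faithfulness, or by Lemma \ref{regular}, one of the two factors is $\gg m$ in absolute value. So $\iota(m)\gg m$. The ratio of consecutive such $m$ is bounded, and the claim follows from \eqref{Diota}. \qed

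If $\xi\in\Z_p$ and $f'(\xi)=0$, then by Taylor's formula
\begin{equation}\label{taylor}
x\equiv\xi\pmod{p^{\lceil k/2\rceil}}\quad\Longrightarrow\quad f(x)\equiv f(\xi)\pmod{p^k}.
\end{equation}

\begin{Lem}\label{easy}
Let $q=p^k$ exactly divide $m$.\\
{\rm 1)} If $p$ is critical and $k\ge2$, then $\iota(m)<2mq^{-1/3}$.\\
{\rm 2)} If $f$ is symmetric and $p\nmid v$, then $\iota(m)<q+2m/q$.
\end{Lem}
{\it Proof}. 1) Take $1\le x\le p^{\lceil k/2\rceil}$ as in \eqref{taylor} and $y=x+p^{\lceil k/2\rceil}m/q$. Note that $\lfloor k/2\rfloor\ge k/3$.\\
2) If $p$ is odd, put $h=m/q$. If $p=2$, choose $h\in\{m/q,2m/q\}$ with $vh\equiv u\pmod2$. Then $v(2x+h)\equiv u\pmod q$ has a solution $1\le x\le q$, and $(x,x+h)$ is a collision. \qed

\section{The factors of $f(y)-f(x)$}\label{factors}
\subsection{Generalities}
Let $a_d$ be the leading coefficient of $f$ and put $\zeta=e^{2\pi i/d}$. There is a unique series $X(z)=z+b_0+b_1z^{-1}+\cdots$ with rational coefficients such that $f(X(z))=a_dz^d$. The roots of $f(y)=a_dz^d$ are $x_j=X(\zeta^jz)$, $j\in\Z/d\Z$. The Galois group $\Gamma$ of this equation over $\C(z^d)$ thus acts on $\Z/d\Z$. It contains the translations, which are induced by $z\mapsto\zeta^jz$.

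The orbits of the stabilizer $\Gamma_0$ of $0$ will be called {\it classes}. For a class $T$ define $F_T\in\C[x,y]$ by $F_T(x_0,y)=\prod_{j\in T}(y-x_j)$. It has total degree $|T|$, and
$$f(y)-f(x)=a_d\prod_TF_T(x,y)$$
is the factorization into irreducibles over $\C$. Let automorphisms of $\C$ act on the coefficients of the series $x_j$. This shows that $F_T\in\Q(\zeta)[x,y]$ and that, for $(r,d)=1$,
\begin{equation}\label{galois}
\zeta\mapsto\zeta^r\quad\text{takes}\quad F_T\ \text{ to }\ F_{rT}.
\end{equation}
An affine map that leaves $f$ invariant permutes its roots and so fixes $c$. Hence for a class with one element we have
\begin{equation}\label{line}
F_{\{j\}}=y-c-\zeta^j(x-c).
\end{equation}

A {\it Schur ring} over a finite abelian group is given by a partition into classes, containing $\{0\}$ and stable under negation, whose class sums span a subring of the group ring. By a theorem of Schur our classes form such a partition, see \cite[Chapter IV]{Wielandt}. A {\it block} is a subgroup that is a union of classes. Sums and intersections of blocks are blocks. If $V\subseteq U$ are blocks, then the images of the classes contained in $U$ are the classes of a Schur ring over the {\it section} $U/V$. The blocks of $U/V$ are the images of the blocks between $V$ and $U$.

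Since $\Gamma$ is the product of the translation group and $\Gamma_0$, our blocks are just the blocks of imprimitivity of $\Gamma$ that contain $0$. By Galois theory and L\"uroth's theorem they correspond to the right composition factors of $f$. The factor belonging to $U$ is the monic polynomial $w_U$ with $w_U(0)=0$ and
$$w_U(y)-w_U(x)=\prod_{T\subseteq U}F_T(x,y).$$
By \eqref{galois} it has rational coefficients. For $V\subseteq U$ we have $w_U=w_{U/V}\circ w_V$, with $w_{U/V}\in\Q[x]$ monic of degree $[U:V]$. The stabilizer of $w_V(x_0)$ is generated by $\Gamma_0$ and the translations by $V$, so it has the same orbits on $U/V$ as $\Gamma_0$. Therefore the classes of $U/V$ correspond to the irreducible factors of $w_{U/V}(y)-w_{U/V}(x)$.

We need two known results. The first is due to Leung and Man \cite{LM1,LM2}, see also \cite[Section 3]{Mis}. The second is Fried's theorem \cite{Fried} in the form given by Turnwald \cite[Theorem 4.5]{Turnwald}.

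\begin{Lem}\label{LM}
A Schur ring over a finite cyclic group $Z\ne0$ satisfies one of the following.\\
{\rm 1)} It has exactly two classes.\\
{\rm 2)} Its classes are the orbits of a group of automorphisms of $Z$.\\
{\rm 3)} The group $Z$ is the direct sum of two non-zero blocks.\\
{\rm 4)} There are blocks $0\ne N\subseteq V\ne Z$ such that every class outside $V$ is a union of cosets of $N$.
\end{Lem}

\begin{Lem}\label{FT}
Let $w\in\Q[x]$ be indecomposable of odd degree $\ell>1$, and let $(w(y)-w(x))/(y-x)$ be reducible over $\C$. Then $\ell$ is prime and $w=a_1g_\ell(x+a_2,a)+a_3$ with $a,a_1,a_2,a_3\in\Q$, where $a=0$ if $\ell=3$.
\end{Lem}

The next lemma is the form in which we use Lemma \ref{LM}.

\begin{Lem}\label{top}
Let $V\subsetneq U$ be blocks such that $V$ contains every block properly contained in $U$. There is a block $N\subseteq V$ such that every class in $U\setminus V$ is a union of cosets of $N$, and one of the following holds.\\
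{\rm a)} We have $N=V$, and $U/V$ has exactly two classes.\\
{\rm b)} The index $[U:V]$ is a prime $\ell$, the group $U/N$ has order $\ell^k$, and its classes are the orbits of a subgroup $K$ of $(\Z/\ell^k\Z)^*$. If $k\ge2$, then $1+\ell^{k-1}\notin K$.
\end{Lem}
{\it Proof}. Choose $N$ maximal among the blocks in $V$ such that the classes in $U\setminus V$ are unions of cosets of $N$. Apply Lemma \ref{LM} to $U/N$. All its proper blocks lie in $V/N$. So case 3 is impossible, and case 4 contradicts the maximality of $N$. Case 1 gives a). In case 2 every subgroup of $U/N$ is a block. Thus $V/N$ is its only maximal subgroup, whence $|U/N|=\ell^k$ and $[U:V]=\ell$ for a prime $\ell$. If $k\ge2$ and $1+\ell^{k-1}\in K$, then the classes outside $V/N$ are unions of cosets of the subgroup of order $\ell$. This again contradicts maximality. \qed

\subsection{If all stable factors are linear, then $f$ is of Dickson type}
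\begin{Prop}\label{classify}
Let $(r,d)=1$, and suppose that every class $T$ with $rT=T$ has only one element. Then $f$ is of Dickson type.
\end{Prop}
{\it Proof}. Note that $U\setminus V$ is stable under multiplication by $r$ for all subgroups $V\subseteq U$.

\smallskip
{\it Step 1: no section of order at least $3$ has exactly two classes.} Suppose that $U/V$ is such a section, with $|U|$ minimal. There is no block strictly between $V$ and $U$. If a block $U'\subsetneq U$ were not contained in $V$, then $U'+V=U$. The isomorphism $U'/(U'\cap V)\to U/V$ takes classes to classes, and this contradicts minimality. So Lemma \ref{top} applies.

If $N=V$, then $U\setminus V$ is a single class with more than one element, contrary to the hypothesis. So we are in case b), with $k\ge2$. As $U/V$ has two classes, $K$ maps onto $(\Z/\ell\Z)^*$. Then the subgroup $N'/N$ of order $\ell$ in $U/N$ is also a section with two classes. Since $N'\ne U$, this contradicts minimality.

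It follows that {\it $w_{U/V}$ is a Schur polynomial whenever $[U:V]$ is odd.} Indeed, a maximal chain of blocks from $V$ to $U$ splits $w_{U/V}$ into indecomposable polynomials. Each corresponding section has at least three classes, so Lemma \ref{FT} applies. This proves the proposition for odd $d$. From now on let $2^e\,\|\,d$ with $e\ge1$.

\smallskip
{\it Step 2: the sections of even order.} For $1\le j\le e$ let $U_j$ be the intersection of all blocks of order divisible by $2^j$. Let $V_j$ be the sum of the blocks properly contained in $U_j$. As the group is cyclic, $2^j$ divides $|U_j|$ but not $|V_j|$. By Lemma \ref{top} and Step 1 we get $[U_j:V_j]=2$. Hence $2^{j-1}\,\|\,|V_j|$, and $U_{j-1}\subseteq V_j$ if $j\ge2$. For index $2$, case a) of Lemma \ref{top} is included in case b). So that lemma provides $N_j$, $k_j$ and $K_j$, with $\ell=2$ and $k_j\le j$.

If $k_j=1$, then $U_j\setminus V_j$ is a class, so that $V_j=0$. Therefore $V_1=0$, and $k_j\ge2$ for $j\ge2$.

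We show by induction that every $K_j$ is trivial. This is clear if $k_j\le2$, since $3\notin K_j$ when $k_j=2$. Let $k=k_j\ge3$, so that $j\ge3$. The kernel of $(\Z/2^k\Z)^*\to(\Z/4\Z)^*$ is a cyclic $2$-group whose only involution is $1+2^{k-1}$. Hence $K_j$ embeds in $(\Z/4\Z)^*$. Let $B$ be the subgroup of index $4$ in $V_j$. It contains $N_j$, so it is a block, and the classes of $V_j/B$ are the orbits of $K_j$. Now $U_{j-1}$ has odd index in $V_j$, so it maps onto $V_j/B$. The kernel contains $N_{j-1}$, because $k_{j-1}\ge2$. By induction all classes of $U_{j-1}/N_{j-1}$ have one element. The same then holds for $V_j/B$, and $K_j$ is trivial.

\smallskip
{\it Step 3: the shape of $f$.} By completing the square we find $s_j\in\Q[x]$ such that $s_j-w_{V_j}$ and $s_j^2-w_{U_j}$ are constant. Let $j\ge2$, and let $B_j$ be the subgroup of index $4$ in $U_j$. By Step 2 it is a block and $U_j/B_j$ has four classes. By \eqref{line}, applied to $w_{U_j/B_j}$, this quartic is invariant under a rotation of order $4$ about the mean of its roots. So there is a $t_j\in\Q[x]$ such that $t_j-w_{B_j}$ and $t_j^4-w_{U_j}$ are constant. Then $(s_j-t_j^2)(s_j+t_j^2)$ is constant. As $s_j$ and $t_j$ are monic, $s_j=t_j^2$.

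The block $V_{j-1}$ is contained in $B_j$ with odd index. Thus $t_j=R_j(s_{j-1})$ for a Schur polynomial $R_j$. Since $U_{j-1}\subseteq V_j$, the polynomial $s_j=R_j(s_{j-1})^2$ is a polynomial in $s_{j-1}^2$. So $R_j^2$ is even. As $R_j$ has odd degree, it is odd.

Finally, $U_e$ has odd index in $\Z/d\Z$, so $f=h(s_e^2)$ with $h$ a Schur polynomial. Since $V_1=0$ and $f$ is a polynomial in $s_1^2$, we have $s_1=x-c$. The relations $s_j=R_j(s_{j-1})^2$ now show that $f$ is of Dickson type. \qed

\subsection{Reduction modulo a large prime}
Put
$$W(x,y)=f'(y)\bigl(f''(x)f'(y)^2-f''(y)f'(x)^2\bigr).$$
On a branch $y=\phi(x)$ of $f(x)=f(y)$ with $f'(y)\ne0$ we have
\begin{equation}\label{branch}
\phi'(x)=f'(x)/f'(y),\qquad \phi''(x)=W(x,y)/f'(y)^4.
\end{equation}
So $F_T\nmid W$ if $|T|>1$. We fix $p_0\ge\max\{d,2|a_d|\}$ such that the following hold for all primes $p>p_0$. Reduction is modulo any prime of $\Q(\zeta)$ above $p$.
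\begin{itemize}
\item If $f'$ has a zero modulo $p$, then $p$ is critical. (Apply Hensel's lemma to the squarefree part of $f'$.)
\item The reductions $\overline F_T$ exist and are distinct and absolutely irreducible. (This is Ostrowski's theorem, see \cite[Chapter V]{Schmidt}.) By \eqref{galois}, $\overline F_T\in\F_p[x,y]$ if and only if $pT=T$.
\item If $pT=T$ and $|T|>1$, then $\overline F_T$ has $O(1)$ zeros with $W=0$, and at least $p/2$ zeros in $\F_p^2$ with $W\ne0$. (Use the resultant of $F_T$ and $W$, and Weil's estimate $p+O(\sqrt p)$ for the number of zeros.)
\end{itemize}
Note that $c\in\Z_p$ for $p>p_0$. The first part of the next lemma is a variant of MacCluer's theorem \cite{Mac} that exceptional polynomials are permutations.

\begin{Lem}\label{large}
Let $p>p_0$.\\
{\rm 1)} If $p$ is not faithful, then there is a class $T$ with $pT=T$ such that either $|T|>1$, or $T=\{j\}$ and $\zeta^j\ne\pm1$. In the latter case $p$ is critical.\\
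{\rm 2)} If $p$ is not critical, then it is regular if and only if it is faithful. In that case one can take $e_p=0$ in Lemma \ref{regular}.
\end{Lem}
{\it Proof}. 1) A non-trivial solution gives distinct $y_1,\ldots,y_k\in\F_p$ with the same image under $f$, where $k=2$ if $f$ is not symmetric and $k=3$ if it is. (For the third point, reflect in $c$ a coordinate different from $c$.) Write $f(y_i+Y)-f(y_i)=\kappa_iY^{n_i}+\cdots$ with $\kappa_i\ne0$ and $n_i\le d<p$, and put $E=n_1\cdots n_k$. Let $\lambda\in\F_p^*$. By Hensel's lemma each $\xi\in\F_p$ with $\kappa_i\xi^{n_i}=\lambda$ gives a series
$$y_i+\xi\tau^{E/n_i}+\cdots\in\F_p[[\tau]]$$
at which $f$ takes the value $f(y_1)+\lambda\tau^E$. For each $i$ the average number of such $\xi$, as $\lambda$ varies, is $1$. So some $\lambda$ yields at least $k$ distinct non-constant series with the same image. Two of them form a non-trivial solution.

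This solution is a zero of some $\overline F_T$, where $F_T$ is not a scalar multiple of $y-x$ or $L$. As the series have coefficients in $\F_p$, it is also a zero of $\overline F_{pT}$. Distinct irreducible curves meet only in points that are algebraic over $\F_p$, so $pT=T$. If $T=\{j\}$, then $\zeta^j\ne\pm1$ by \eqref{line}. Differentiating $f(c+\zeta^j(x-c))=f(x)$ then gives $f'(c)=0$.

2) A symmetric $f$ has $f'(c)=0$, so $f$ is not symmetric. Also $G(x,x)=f'(x)$ has no zero modulo $p$. If $p$ is faithful, then $G$ has no zero modulo $p$, so $p$ is regular with $e_p=0$. If it is not, a non-trivial solution modulo $p$ lifts to $\Z_p^2$ by Hensel's lemma. \qed

\noindent{\tt Remark}. Conversely, for large $p$ a class as in part 1 supplies non-trivial solutions in $\F_p^2$. So whether a large prime is faithful depends only on its residue class modulo $d$.

\section{Non-values of $D_f(n)$}\label{nonvalues}
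\subsection{Every prime is critical, regular or curved}
Write ${\rm e}(t)=e^{2\pi it}$. Let $\psi$ be the additive character of $\Q_p$ that is trivial on $\Z_p$ and satisfies $\psi(a/p^j)={\rm e}(a/p^j)$ for $a\in\Z$.

\begin{Def}
A prime $p$ is $C$-curved if there is a probability measure $\mu_p$ on $\{(x,y)\in\Z_p^2:f(x)=f(y)\}$ such that
\begin{equation}\label{decay}
\left|\int\psi\Bigl(\frac{ax+by}{p^j}\Bigr)d\mu_p\right|\le Cp^{-j/2}
\end{equation}
for all $j\ge1$ and all integers $a,b$ not both divisible by $p$.
\end{Def}

We use a standard form of $p$-adic stationary phase. In this subsection $|\cdot|_p$ is the $p$-adic absolute value, and $\Z_p$ has Haar measure $1$.

\begin{Lem}\label{phase}
Let $\Psi(t)=\sum c_it^i$ with $c_i\in\Q_p$ and $c_i\to0$. Put $I=\int_{\Z_p}\psi(\Psi(t))\,dt$.\\
{\rm 1)} If $|c_1|_p>1$ and $|c_i|_p<|c_1|_p$ for $i\ge2$, then $I=0$.\\
{\rm 2)} If $|c_i|_p<|2c_2|_p$ for $i\ge3$, then $|I|\le|2c_2|_p^{-1/2}$.
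\end{Lem}
{\it Proof}. 1) The map $t\mapsto(\Psi(t)-c_0)/c_1$ is an isometry of $\Z_p$, so it preserves the measure. Thus $I=\psi(c_0)\int\psi(c_1t)\,dt=0$.\\
2) We have $|I|^2=\iint\psi(\Psi(t+h)-\Psi(t))\,dt\,dh$. For $h\ne0$ the coefficient of $t$ in $\Psi(t+h)-\Psi(t)$ has absolute value $|2c_2h|_p$, and the higher coefficients are smaller. By 1) only those $h$ with $|2c_2h|_p\le1$ contribute. \qed

\begin{Lem}\label{curved}
There is a constant $C_0\ge1$, depending only on $f$, with the following properties.\\
{\rm 1)} If $p>p_0$ and $pT=T$ for a class with $|T|>1$, then $p$ is $C_0$-curved.\\
{\rm 2)} Every prime is critical, regular or $C_0$-curved.
\end{Lem}
{\it Proof}. 1) Let $S$ be the set of zeros of $\overline F_T$ in $\F_p^2$ with $W\ne0$, so that $|S|\ge p/2$. Lift each point of $S$ to a solution $(\xi,\eta)\in\Z_p^2$ of $f(x)=f(y)$. Since $f'(\eta)$ is a unit, the branch through this point is $\phi(\xi+Y)=\eta+\sum_{i\ge1}\phi_iY^i$ with $\phi_i\in\Z_p$. By \eqref{branch}, $2\phi_2$ is a unit. Let $\mu_p$ be the average over $S$ of the images of Haar measure under $t\mapsto(\xi+pt,\phi(\xi+pt))$.

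For $j=1$ the integral in \eqref{decay} equals $|S|^{-1}\sum_S{\rm e}((ax+by)/p)$. The curve $\overline F_T=0$ is absolutely irreducible of degree between $2$ and $d<p$, so $ax+by$ is not constant on it. By Bombieri's theorem \cite[Theorem 6]{Bombieri} the sum over all its $\F_p$-points is $O(\sqrt p)$. As $S$ omits only $O(1)$ of these points, the integral is $O(p^{-1/2})$.

For $j\ge2$ apply Lemma \ref{phase} to each branch. Here $c_1=(a+b\phi_1)p^{1-j}$ and $c_i=b\phi_ip^{i-j}$ for $i\ge2$. If $p\nmid a+b\phi_1$, the integral over the branch vanishes. Otherwise $p\nmid b$, and the integral is at most $p^{1-j/2}$ in absolute value. This second case arises only at points of $S$ satisfying
$$f(x)-f(y)=0,\qquad af'(y)+bf'(x)=0.$$
At such a point the Jacobian of this system is $bW/f'(y)^2\ne0$. By B\'ezout's theorem there are at most $d^2$ of them. Hence \eqref{decay} holds for $j\ge2$ with $C=2d^2$.

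2) Let $p$ be neither critical nor regular. If $p>p_0$, the claim follows from part 1 and Lemma \ref{large}. For each of the finitely many other primes it suffices to prove \eqref{decay} with some constant.

Take a non-trivial solution $(\xi,\eta)\in\Z_p^2$. As $f'(\eta)\ne0$, an analytic branch $y=\phi(x)$ passes through it. Suppose that $\phi$ is affine. Then $\phi(x)=c+\theta(x-c)$ with $\theta\in\Q_p$ a root of unity, and $\theta\ne\pm1$ because the solution is non-trivial. So $p$ is odd and $\theta-1$ is a unit. It follows that $c=(\theta\xi-\eta)/(\theta-1)\in\Z_p$ and $f'(c)=0$, a contradiction. After moving $(\xi,\eta)$ slightly along the branch we may therefore assume that $\phi''(\xi)\ne0$.

Write $\phi(\xi+p^et)=\sum\gamma_it^i$. Fix $e$ so large that $\gamma_i\in\Z_p$, $\gamma_i\to0$, and $|\gamma_i|_p<|2\gamma_2|_p$ for $i\ge3$. Let $\mu_p$ be the image of Haar measure under $t\mapsto(\xi+p^et,\phi(\xi+p^et))$. If $p^{e+1}\nmid b$, then by Lemma \ref{phase} the integral in \eqref{decay} is at most $|2b\gamma_2|_p^{-1/2}p^{-j/2}\ll p^{-j/2}$. If $p^{e+1}\mid b$, then $p\nmid a$, and by the same lemma the integral vanishes for $j>e$. \qed

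\subsection{Curved primes force early collisions}
In the next proof we count points in a sumset, as is done for prime moduli in \cite{CZ} and \cite{MZ}.

\begin{Lem}\label{box}
Let $m=m_0m_1$ with $(m_0,m_1)=1$, where all primes dividing $m_1$ are $C_0$-curved. Suppose that $q_0\mid m_0$, and that $f$ is constant modulo $m_0$ on some residue class $\xi$ modulo $q_0$. Then
$$\iota(m)\ll q_0m_1^{3/4+\varepsilon}.$$
\end{Lem}
{\it Proof}. We may take $1\le\xi\le q_0$. By the Chinese remainder theorem the measures $\mu_p$, $p\mid m_1$, induce a product probability measure on the solutions of $f(x)\equiv f(y)\pmod{m_1}$. Let $\nu$ be the resulting distribution of
$$(s,t)=q_0^{-1}(x-\xi,y-\xi)\in(\Z/m_1\Z)^2.$$
Let $\omega$ and $\tau$ be the numbers of prime divisors and of divisors of $m_1$. By \eqref{decay}, the Fourier coefficient of $\nu$ at a character of order $r$ is at most $C_0^\omega r^{-1/2}$ in absolute value.

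Let $H$ be the least integer with $H^2>3C_0^\omega\tau m_1^{3/2}$. Then $H\ll m_1^{3/4+\varepsilon}$. We claim that
$$J=\sum_{0\le s_1,s_2,t_1,t_2<H}\nu(s_1+s_2,\,2H+t_1+t_2)$$
is positive. This is obvious if $H\ge m_1$, so let $H<m_1$. By orthogonality,
$$\sum_{a=0}^{r-1}\Bigl|\sum_{0\le s<H}{\rm e}(as/r)\Bigr|^2\le H^2+rH.$$
Expand $\nu$ in characters and group these by their order. This gives
\begin{align*}
m_1^2J&\ge H^4-C_0^\omega\sum_{r\mid m_1}r^{-1/2}\bigl((H^2+rH)^2-H^4\bigr)\\
&\ge H^4-3C_0^\omega\tau H^2m_1^{3/2}>0.
\end{align*}
So $\nu(s,t)>0$ for some $0\le s<2H\le t<4H$. Then $(\xi+q_0s,\xi+q_0t)$ is a collision modulo $m$, and $\iota(m)<4q_0H$. \qed

\subsection{If $\iota(m)\gg m$, then $m$ is almost in ${\cal B}$}
\begin{Lem}\label{bad}
Put $\delta=\min\{1/5,1/d\}$. If $q=p^k$ exactly divides $m$ and is not admissible, then $\iota(m)\ll mq^{-\delta}$.
\end{Lem}
{\it Proof}. If $p$ is $C_0$-curved, apply Lemma \ref{box} with $m_1=q$ and $q_0=m_0=m/q$. Otherwise $p$ is critical by Lemma \ref{curved}, and Lemma \ref{easy} settles the case $k\ge2$. So let $k=1$. Then $p$ is not faithful, and since $\iota(m)\le m$ we may assume that $p>p_0$. By Lemmas \ref{large} and \ref{curved} and by \eqref{line}, there is an integer $\theta$ whose order $l$ modulo $p$ satisfies $3\le l\le d$, such that
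$$f(c+\theta(x-c))\equiv f(x)\pmod p.$$

Consider the lattice $\Lambda=\{(s,t)\in\Z^2:t\equiv\theta s\ ({\rm mod}\ p)\}$. At a non-zero vector of $\Lambda$ the homogeneous $l$th cyclotomic polynomial is a non-zero multiple of $p$. So the first minimum of $\Lambda$ is $\gg p^{1/d}$. By Minkowski's theorem the second is $\ll p^{1-1/d}$. Hence there is an $H$ with $1\le H\ll p^{1-1/d}$ such that every translate of $\Lambda$ meets $[H,2H]\times[3H,4H]$. Put $x=sm/p$ and $y=tm/p$. The condition $y-c\equiv\theta(x-c)\pmod p$ confines $(s,t)$ to such a translate, and we obtain a collision with $y\le4Hm/p$. \qed

\begin{Prop}\label{shape}
For each $\kappa>0$ there is an $A$ such that every $m$ with $\iota(m)\ge\kappa m$ has the form $ab$ with $a\le A$ and $b\in{\cal B}$.
\end{Prop}
{\it Proof}. By Lemma \ref{bad} the inadmissible prime powers exactly dividing $m$ are bounded, and hence so is their product. This suffices if $f$ is not symmetric.

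Let $f$ be symmetric. Suppose that some $q=p^k\,\|\,m$ with $p\nmid v$ exceeds $4/\kappa$. Then Lemma \ref{easy} gives $m/q<2/\kappa$. So either $q$ is admissible and we take $b=q$, or $m$ is bounded. If there is no such $q$, then the part of $m$ coprime to $v$ is bounded. We then take for $b$ the part of $m$ composed of regular primes dividing $v$. \qed

\subsection{The first collision for the remaining moduli}\label{first}
Fix $A$ and put
$$M=A!\prod_{p\text{ regular}}p^{e_p},\qquad Q=2vM^2.$$
By Lemma \ref{large} almost all factors of the product are $1$. Consider the pairs $(x,y)$ given by
\begin{equation}\label{list1}
y=x+\frac{tm}{M},\qquad 1\le x\le M,\quad 1\le t\le M,
\end{equation}
and, if $f$ is symmetric, also those given by
\begin{equation}\label{list2}
y=\frac{tm/M+u+vh}{2v},\quad x=y-h,\qquad 1\le h\le2M,\quad 1\le t\le2vM.
\end{equation}
Here $x,t$ in \eqref{list1} and $h,t$ in \eqref{list2} run through integers. Let $\lambda(m)$ be the least $y$ among the listed pairs that are integral and satisfy $f(x)\equiv f(y)\pmod m$. The pair $(1,m+1)$ is always one of them.

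\begin{Prop}\label{exact}
{\rm 1)} If $m=ab$ is large, with $a\le A$ and $b\in{\cal B}$, then $\iota(m)=\lambda(m)-1$.\\
{\rm 2)} There are $\alpha,\beta:\Z/Q\Z\to\Q$, with $\alpha>0$, such that $\lambda(m)-1=\alpha(m)m+\beta(m)$ for all large $m$.
\end{Prop}
{\it Proof}. 1) For large $m$ all listed pairs have $1\le x<y$, so $\iota(m)+1\le\lambda(m)$. Conversely, let $(x,y)$ be a collision with $y=\iota(m)+1\le m+1$. By Lemma \ref{regular} and the definition of ${\cal B}$, the modulus $m$ divides $M(y-x)$, or $f$ is symmetric and $m$ divides $ML(x,y)$.

In the first case $y-x=tm/M$ with $1\le t\le M$. By \eqref{LG} the congruence $f(x)\equiv f(y)\pmod m$ then says that
\begin{equation}\label{cond1}
M\mid tL(x,y)G(x,y).
\end{equation}
This is preserved on passing to $(x-M,y-M)$. As $y$ is minimal, $x\le M$.

In the second case $L(x,y)=tm/M$, with $t\ne0$ since $f(x)\ne f(y)$. We have $-|u|<L(x,y)\le v(2m+1)+|u|$, so $1\le t\le2vM$ once $m>M(|u|+v)$. With $h=y-x$ the congruence says that
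\begin{equation}\label{cond2}
M\mid thG(x,y).
\end{equation}
Both $t$ and \eqref{cond2} are preserved on passing to $(x+M,y-M)$. As $y$ is minimal, $h\le2M$. In either case $(x,y)$ is on the list.

2) Fix the parameters in \eqref{list1} or \eqref{list2}. Adding $Q$ to $m$ changes $x$ and $y$ by multiples of $M$. This affects neither their integrality nor the condition \eqref{cond1} or \eqref{cond2}. So on each residue class modulo $Q$, the function $\lambda$ is the minimum of a fixed finite set of linear functions with rational coefficients and positive slopes. For large $m$ it coincides with one of them. \qed

\section{The proofs of the main theorems}\label{proofs}
{\it Proof of Theorem} \ref{gap}. The first assertion is Proposition \ref{linear}. Suppose that $f$ is not of Dickson type and has no regular prime. By Proposition \ref{classify} with $r=p$ and Lemma \ref{curved}, every $p>p_0$ is $C_0$-curved. Every $p\le p_0$ is critical or $C_0$-curved.

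Let $m\ge1$. Write $m=m_0m_1$, where $m_0$ is the part of $m$ composed of critical primes $p\le p_0$, and put
$$q_0=\prod_{p^k\|m_0}p^{\lceil k/2\rceil}\ll m_0^{1/2}.$$
By \eqref{taylor}, $f$ is constant modulo $m_0$ on a residue class modulo $q_0$. Lemma \ref{box} gives
$$\iota(m)\ll m_0^{1/2}m_1^{3/4+\varepsilon}\le m^{3/4+\varepsilon}.$$
For $m=D_f(n)$ we have $\iota(m)\ge n$, and the theorem follows. \qed

\noindent{\it Proof of Theorem} \ref{formula}. Choose $\kappa>0$ with $\kappa D_f(n)\le n$ for all $n$. Every value $m$ of $D_f$ then satisfies $\iota(m)\ge\kappa m$. By Proposition \ref{shape} we may restrict \eqref{Diota} to $m=ab$ with $a\le A$ and $b\in{\cal B}$. By Proposition \ref{exact} all but finitely many of these $m$ satisfy $\iota(m)=\alpha(m)m+\beta(m)$. For the exceptions, both sides are less than $n$ once $n$ is large. \qed

\section{Appendix}
\subsection{Even polynomials}
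{\it Proof of Corollary} \ref{even}. Here $L=x+y$, and every prime is critical because $f'(0)=0$. So the first claim follows from Theorem \ref{gap}. Let $f$ be of Dickson type. For an odd faithful prime $p$ we have $\iota(p)=(p-1)/2$. By Lemma \ref{faithful} and the prime number theorem for arithmetic progressions, $D_f(n)\le(2+o(1))n$.

By Proposition \ref{shape}, for large $n$ we have $D_f(n)=ap$ with $a$ bounded and $p$ faithful. Lemma \ref{easy} gives $n<p+2a$, so $a\le2$. If $f(1)-f(0)$ is even, then $\iota(2p)=\iota(p)$ and $2p$ is not a value of $D_f$. If it is odd, then a collision modulo $2p$ means $x\equiv\pm y\pmod{2p}$, so $\iota(2p)=p$. For the moduli that remain, $\iota(m)\ge n$ is thus equivalent to $m\ge2n$. \qed

\subsection{Park's conjecture}
{\it Proof of Corollary} \ref{park}. We have $f(y)-f(x)=(y-x)(v(x+y)-1)$. All primes are faithful, and the regular primes are $2$ and $p$. So ${\cal B}$ consists of the primes, the powers of $2$ and the powers of $p$. Clearly $\iota(p^k)=p^k$.

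Let $q$ be a large prime or a large power of $2$. The two factors above have opposite parity, so in a collision modulo $q$ one of them is divisible by $q$. Let $s=(tq+1)/v$, with $1\le t\le v-1$, be the least positive inverse of $v$ modulo $q$. The first collision has $x+y=s$, whence
\begin{equation}\label{iq}
\iota(q)=\left\lfloor\frac{tq+1}{2v}\right\rfloor.
\end{equation}
We have $t=v-1$ exactly when $q\equiv1\pmod v$. Using the primes in this class we find that
\begin{equation}\label{upper}
D_f(n)\le\Bigl(\frac{2v}{v-1}+o(1)\Bigr)n\le\Bigl(\frac52+o(1)\Bigr)n.
\end{equation}

Let $n$ be large. By Proposition \ref{shape} we can write $D_f(n)=ab$ with $a$ bounded, $b\in{\cal B}$ and $(a,b)=1$. We claim that $\iota(ab)<b+2a$. If $p\nmid b$, this is Lemma \ref{easy}. If $b$ is a power of $p$, solve $vx\equiv(1-vb)/2\pmod a$ with $1\le x\le a$ and take $y=x+b$. Now \eqref{upper} forces $a\le2$. All values of $f$ are even, so $\iota(2b)=\iota(b)$ for odd $b$. Hence $a=1$. If $b$ is not a power of $p$, then \eqref{iq} and \eqref{upper} force $b\equiv1\pmod v$. For such $b$ the inequality $\iota(b)\ge n$ reads $(v-1)b+1\ge2vn$. This proves the formula.

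Since $\log2/\log p$ is irrational, Kronecker's theorem gives infinitely many $k$ such that $2^k\equiv1\pmod v$ and $0.9p^j<2^k<p^j$ for some $j$. Take such a $k$ large and put $n=\iota(2^k)$. By \eqref{iq} we have $q(n)=2^k$, and
$$n\ge\tfrac25\cdot2^k-1>2^k/2.7>p^{j-1}.$$
Thus $p^{\lceil\log_pn\rceil}=p^j>2^k$, and $D_f(n)=2^k$. \qed

\end{document}
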